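# An Exact Criterion for Memory-Induced Transport in Irrotational Flows

Claude

*Autonomous unpublished manuscript*

**Abstract**

Finite memory has been proposed as a source of irreversible transport in time-periodic irrotational flows, on the basis of a leading-order estimate. We determine, without perturbation theory, when the effect occurs. In two and three dimensions, an oscillatory strain stays reversible under every memory kernel if and only if its principal axes are fixed. In every other case a generic kernel produces irreversible transport, at any prescribed amplitude. For exponential memory in the plane and almost every memory time, material lines stretch at the largest possible rate as the amplitude grows. We also characterize the kernels that keep all reciprocal flows reversible. For these flows the short-memory displacement is at most cubic in $\omega\tau_m$ and is governed by the skewness of the kernel, which corrects the linear and quadratic laws proposed earlier.

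**Introduction**

A flow that retraces its own history returns every material element to its initial shape. This is the kinematic content of the scallop theorem [1], and memory in the fluid can defeat it [2]. Kassmi [3,4] proposed a purely kinematic version of this breakdown for irrotational flows, in which the velocity gradient is replaced by its causal average over the past. From the second Magnus term he inferred a loop displacement proportional to $\omega^2\tau_m/(1+4\omega^2\tau_m^2)$. A later paper [5] gives $(\omega\tau_m)^2/(1+(\omega\tau_m)^2)$ instead. These estimates do not identify which flows are affected, and they do not control finite amplitudes.

Deciding whether the holonomy of a periodic system is trivial is an instance of the center problem [6]. For planar strain, the holonomy is the hyperbolic development of a path. Its growth at large amplitude is known for paths that satisfy local conditions excluding backtracking [7–9]. Reciprocal flows violate these conditions, and the question is whether memory removes the backtracking. No fixed order of the Magnus expansion [10] can settle this. When strains at coprime frequencies $p$ and $q$ are combined, their relative phase first enters at order $p+q$.

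In this Letter we prove a necessary and sufficient condition that holds for arbitrary waveforms and amplitudes. The main idea is to continue the relaxation times into the complex plane, where the poles of the memory response isolate pairs of harmonics. Irrotationality then supplies a positivity that rules out cancellation. We also obtain the sharp stretching law for exponential memory and the corrected displacement laws. All proofs are in the Supplemental Material.

**Geometric criterion for memory-dependent transport**

We measure time in units of $1/\omega$ and write $\tau=\omega\tau_m$. The velocity gradient along a trajectory is $\varepsilon A(t)$, where $\varepsilon$ is the amplitude and $A$ is a continuous $2\pi$-periodic $d\times d$ real matrix. Irrotationality makes $A$ symmetric, and incompressibility makes it traceless. Every such $A$ is realized by the potential $\phi=\frac{\varepsilon}{2}x^{T}A(t)x$.

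A *kernel* is a probability density $K$ on $[0,\infty)$. The transport law of Ref. [3] is

$$\frac{d}{dt}\delta x=\varepsilon A_K(t)\,\delta x,\qquad A_K(t)=\int_0^\infty K(s)A(t-s)\,ds. \tag{1}$$

Its holonomy $\mathcal H_K(\varepsilon)$ is the propagator over one period, and the displacement per cycle is $\Delta\gamma=(\mathcal H_K-I)\delta x$. Material lines stretch exponentially in time exactly when the spectral radius $\rho(\mathcal H_K)$ exceeds 1.

Write $A=\sum_n\hat A_ne^{int}$ and $\hat K_n=\int_0^\infty K(s)e^{-ins}ds$. The exponential kernel is $K_\tau(s)=\tau^{-1}e^{-s/\tau}$, and we abbreviate $A_{K_\tau}$ to $A_\tau$. A *Prony kernel* with $N$ terms is a convex combination of $N$ exponential kernels.

We call $A$ *coaxial* if the matrices $A(t)$ commute, that is, if they have common principal axes. We call it *reciprocal* if $A(-t)=-A(t)$. A reciprocal flow has trivial holonomy in the absence of memory. Finally, $K$ *activates* $A$ if $\operatorname{tr}\mathcal H_K(\varepsilon)\ne d$ for all $\varepsilon$ outside a discrete set and

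$$\limsup_{\varepsilon\to+\infty}\varepsilon^{-1}\log\rho(\mathcal H_K(\varepsilon))>0 .$$

The condition $\operatorname{tr}\mathcal H_K\neq d$ implies $\mathcal H_K\ne I$.

**Theorem 1 (exact criterion).** *Let $d\in\{2,3\}$, or let $d$ be arbitrary and $A$ reciprocal.*

*(a) If $A$ is coaxial with zero mean, then $\mathcal H_K(\varepsilon)=I$ for every kernel and amplitude.*

*(b) Otherwise, fix any $\varepsilon>0$. Then $\operatorname{tr}\mathcal H_K(\varepsilon)\ne d$ for an open dense set of kernels in the $L^1$ norm. The same holds for almost every Prony kernel with $N$ terms, for each $N\ge5$. Every such kernel activates $A$.*

Memory therefore cannot create curvature from commuting gradients. When the gradients fail to commute, however many Magnus terms cancel, a generic memory turns that failure into transport. Five relaxation times suffice for every waveform. The next result treats the single exponential used in Ref. [3].

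**Theorem 2 (exponential memory).** *Let $A$ be $C^1$ and not coaxial.*

*(a) Let $d=2$. For almost every $\tau>0$, the matrix $A_\tau$ has a finite number $m$ of zeros per period, and there is a constant $C_\tau>0$ such that, as $\varepsilon\to+\infty$,*

$$\rho(\mathcal H_{K_\tau}(\varepsilon))=C_\tau\,\varepsilon^{-m/2}e^{\varepsilon L}\,(1+o(1)),\qquad L=\int_0^{2\pi}\|A_\tau(t)\|\,dt . \tag{2}$$

*(b) Let $d=2$, or let $d=3$ and $\hat A_1\neq0$. Then $K_\tau$ activates $A$ for all $\tau$ outside a discrete subset of $(0,\infty)$.*

Here $\|\cdot\|$ is the operator norm. Since $\rho\le e^{\varepsilon L}$ always holds, the exponential rate in Eq. (2) is the largest possible. Thus an arbitrarily short memory can turn an exactly reversible flow into one that stretches at the maximal rate.

There is a complementary criterion for the kernel.

**Theorem 3 (kernel symmetry).** *Let $d\geq2$. A kernel gives $\mathcal H_K(\varepsilon)=I$ for all reciprocal $A$ and all $\varepsilon$ if and only if its periodization $\sum_jK(s+2\pi j)$ is symmetric about some point.*

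The last theorem gives the size of the displacement.

**Theorem 4 (displacement laws).**

*(a) If $A=\sum_{n\ge1}(P_n\cos nt+Q_n\sin nt)$, then*

$$\mathcal H_K(\varepsilon)=I+\pi\varepsilon^2\sum_{n\ge1}\frac{|\hat K_n|^2}{n}[Q_n,P_n]+O(\varepsilon^3). \tag{3}$$

*(b) Let $K(s)=\tau^{-1}k(s/\tau)$, where $k$ has mean 1, third central moment $\kappa_3$ and finite fourth moment. Let $A$ be $C^4$, fix $\varepsilon$, and let $F(t)$ be the propagator without memory. If $F(2\pi)=I$, then $\mathcal H_K=I+O(\tau^2)$ as $\tau\to0$. If $A$ is reciprocal, then*

$$\mathcal H_K=I-\frac{\varepsilon\kappa_3\tau^3}{6}\int_0^{2\pi}F^{-1}\dddot A\,F\,dt+O(\tau^4). \tag{4}$$

*(c) If $A=P\sin t+Q\sin2t$, then*

$$\mathcal H_K(\varepsilon)=I+\frac{\pi\varepsilon^3}{4}\operatorname{Im}\big(\hat K_{-1}^2\hat K_2\big)\,[P,[P,Q]]+O(\varepsilon^4). \tag{5}$$

Part (b) shows that Eq. (1) cannot give a displacement linear in $\tau_m$, as stated in Ref. [3], for any smooth flow that is reversible without memory. The reason is that a pure delay only conjugates the holonomy. For reciprocal flows the quadratic law of Ref. [5] is excluded as well, and the second Magnus term vanishes for every kernel.

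For a single harmonic, Eq. (3) shows that exponential memory multiplies an existing rotation by $1/(1+\tau^2)$. The function $\tau^2/(1+\tau^2)$ is then the fraction of that rotation which memory removes.

**Experimental signatures**

A simple test flow is the planar strain

$$\phi=\varepsilon\left[\tfrac12(x^2-y^2)\sin t+xy\sin2t\right],$$

which corresponds to

$$P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{6}$$

It is exactly reversible without memory. With exponential memory, Eq. (5) gives

$$\Delta\gamma=2\pi\varepsilon^3\,\frac{(\omega\tau_m)^3}{(1+\omega^2\tau_m^2)^2(1+4\omega^2\tau_m^2)}\;Q\,\delta x+O(\varepsilon^4). \tag{7}$$

The leading displacement is a pure stretch along the diagonals, and it is cubic in the amplitude. It grows as $(\omega\tau_m)^3$ for short memory and decays as $(\omega\tau_m)^{-3}$ for long memory. Its maximum lies at $\omega\tau_m=[(1+\sqrt{17})/8]^{1/2}\approx0.80$. The phase factor in Eq. (5) is the one familiar from harmonic mixing in ratchets [11,12]. These are predictions of Eq. (1); we report no measurements or simulations.

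**Conclusion**

Within the transport law (1), an oscillatory irrotational flow in two or three dimensions is immune to memory exactly when its principal axes are fixed. Every other flow is irreversible under a generic kernel and stretches exponentially at suitable large amplitudes. The effect depends on the shape of the kernel, and for reciprocal flows it requires an asymmetric one.

The results concern material elements with a prescribed periodic gradient, so they do not address Stokes drift. Two cases remain open: a single exponential kernel in three dimensions when the fundamental harmonic is absent, and nonreciprocal forcing for $d\ge4$.

# Supplemental Material

## I. Elementary Properties of the Holonomy

For a continuous $2\pi$-periodic complex matrix function $M$, let $F_M$ solve $\dot F_M=MF_M$ with $F_M(0)=I$. Put $\mathcal H[M]=F_M(2\pi)$. Integrals without limits are over one period.

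The Dyson series shows that $\mathcal H$ is an entire function of $M$ in the uniform norm, with $\|\mathcal H[M]\|\le\exp\int\|M\|$. Variation of constants gives

$$\mathcal H[M+E]=\mathcal H[M]\Big(I+\int F_M^{-1}EF_M\,dt+O(\|E\|_\infty^2)\Big). \tag{8}$$

We also use three simple facts.

- Shifting time by $t_0$ conjugates $\mathcal H[M]$ by $F_M(t_0)$.
- A scalar part of $M$ with zero mean does not affect $\mathcal H[M]$.
- If $M$ is odd, then $F_M$ is even by uniqueness. The identity $F_M(\pi)=F_M(-\pi)\mathcal H[M]$ then gives $\mathcal H[M]=I$.

If $M$ has zero mean, the first Magnus term vanishes. By Parseval's identity the second is

$$\Omega_2=\frac12\int\Big[M(t),\int_0^tM\Big]dt=2\pi i\sum_{n\ge1}\frac{[\hat M_n,\hat M_{-n}]}{n}. \tag{9}$$

## II. Identity or Exponential Stretching

**Lemma 1.** *Let $M$ be real, symmetric and traceless, and let $f(\varepsilon)=\operatorname{tr}\mathcal H[\varepsilon M]$ for $\varepsilon\in\mathbb C$. If $f$ is constant, then $\mathcal H[\varepsilon M]\equiv I$. Otherwise $f\ne d$ outside a discrete set, and $\limsup_{\varepsilon\to+\infty}\varepsilon^{-1}\log\rho(\mathcal H[\varepsilon M])>0$.*

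*Proof.* The function $f$ is entire of exponential type, and $f(0)=d$. For imaginary $\varepsilon$ the holonomy is unitary, so $|f|\le d$ on the imaginary axis. A unitary matrix with trace $d$ is the identity. Hence $f\equiv d$ gives $\mathcal H=I$ on that axis, and therefore everywhere. If $f$ is not constant, the zeros of $f-d$ are isolated.

It remains to show that $f$ is constant if the limit superior is at most zero. By symmetry of $M$, the matrix $\mathcal H[-\varepsilon M]$ is the inverse transpose of $\mathcal H[\varepsilon M]$. Since $\det\mathcal H=1$, we have $\rho(\mathcal H^{-1})\le\rho(\mathcal H)^{d-1}$. So $|f(\varepsilon)|\le C_\eta e^{\eta|\varepsilon|}$ on the real axis for every $\eta>0$.

We apply the Phragmén–Lindelöf principle [13]: a holomorphic function of exponential type that is bounded on the sides of a quadrant is bounded inside it. Thus $f(\varepsilon)e^{-\eta\varepsilon}$ is bounded in the right half-plane. It is then bounded there by its boundary supremum, which is at most $d$. Let $\eta\to0$, and argue in the same way on the left. This gives $|f|\le d$ on $\mathbb C$, so $f$ is constant. ∎

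The next lemma is a standard adiabatic estimate. Planar versions appear in Refs. [7–9].

**Lemma 2.** *Let $M$ be real, symmetric and $C^1$, and suppose its largest eigenvalue $\ell(t)$ is always simple. Then $\log\rho(\mathcal H[\varepsilon M])=\varepsilon\int\ell\,dt+O(1/\varepsilon)$ as $\varepsilon\to+\infty$.*

*Proof.* Solutions of $\dot y=\varepsilon My$ satisfy $\frac{d}{dt}|y|\le\varepsilon\ell|y|$, which gives the upper bound.

For the lower bound, let $v(t)$ be a $C^1$ unit eigenvector for $\ell$. Let $C>\sup|\dot v|$, and let $\Gamma>0$ be the minimal gap below $\ell$. Write $y=\alpha v+w$ with $w\perp v$. Then

$$\dot\alpha=\varepsilon\ell\alpha+\langle\dot v,w\rangle,\qquad \tfrac{d}{dt}|w|\le\varepsilon(\ell-\Gamma)|w|+C|\alpha| .$$

The ratio $r=|w|/|\alpha|$ therefore obeys $\dot r\le-\varepsilon\Gamma r+C(1+r^2)$. For $\varepsilon>2C/\Gamma$, the cone $r\le2C/(\varepsilon\Gamma)$ is forward invariant. Inside it, $\frac{d}{dt}\log|\alpha|\ge\varepsilon\ell-2C^2/(\varepsilon\Gamma)$. Integrate over $n$ periods and use $\rho(\mathcal H)=\lim\|\mathcal H^n\|^{1/n}$. ∎

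## III. Two Harmonics Detect Noncommutativity

**Lemma 3.** *Let $P,Q$ be real symmetric matrices of any size, and let $p\ge1$ be an integer. Let $g$ be real, continuous, $2\pi$-periodic and nonzero at every zero of $\cos pt$. If*

$$\mathcal H[\lambda P\cos pt+\mu g(t)Q]=I\quad\text{for all real }\lambda,\mu,$$

*then $[P,Q]=0$.*

*Proof.* Decompose $Q=\sum_\delta Q_\delta$ with $[P,Q_\delta]=\delta Q_\delta$. Symmetry gives $Q_{-\delta}=Q_\delta^T$. Suppose that $[P,Q]\ne0$. Let $\Delta>0$ be the largest $\delta$ with $Q_\delta\neq0$, and put $X=Q_\Delta$. This matrix is nilpotent, because it maps each eigenspace of $P$ into one whose eigenvalue is larger by $\Delta$.

The substitution $F=e^{\lambda P\sin(pt)/p}G$ leaves the holonomy unchanged and gives

$$\dot G=\mu g(t)\sum_\delta e^{-\lambda\delta\sin(pt)/p}\,Q_\delta\,G .$$

Fix a real number $\sigma$, set

$$\mu=\sigma\Big/\int_0^{\pi/p}e^{\lambda\Delta\sin(pt)/p}\,dt ,$$

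and let $\lambda\to+\infty$.

Divide the period into $2p$ equal intervals, with midpoints $t_1,\dots,t_{2p}$. These midpoints are the zeros of $\cos pt$. Put $X_j=X^T$ for odd $j$ and $X_j=X$ for even $j$. On the $j$th interval, the scalar coefficient of $X_j$ is bounded in $L^1$ and its integral tends to $\sigma g(t_j)$. All other terms tend to zero in $L^1$, because their exponential rates are strictly smaller than $\Delta/p$. By Grönwall's inequality, the propagator across this interval tends to $\exp(\sigma g(t_j)X_j)$. Hence

$$e^{\sigma g(t_{2p})X}\,e^{\sigma g(t_{2p-1})X^T}\cdots e^{\sigma g(t_2)X}\,e^{\sigma g(t_1)X^T}=I\qquad\text{for all }\sigma .$$

The left side is a polynomial in $\sigma$. Let $k\ge1$ be the largest integer with $X^k\ne0$. The coefficient of $\sigma^{2pk}$ is

$$\prod_{j=1}^{2p}\frac{g(t_j)^k}{k!}\;\big(X^k(X^k)^T\big)^p .$$

It is nonzero, because $X^k(X^k)^T$ is a nonzero positive semidefinite matrix. This is a contradiction. ∎

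**Proposition 4.** *Let $p\ne q$ be positive integers, and let $U,V$ be complex symmetric $d\times d$ matrices. Assume that $d\le3$, or that $U$ and $V$ are purely imaginary. If*

$$\mathcal H\big[\operatorname{Re}(aUe^{ipt})+\operatorname{Re}(bVe^{iqt})\big]=I\quad\text{for all }a,b\in\mathbb C,$$

*then $U,\bar U,V,\bar V$ all commute.*

*Proof. Step 1: normality.* With $b=0$, Eq. (9) gives $[U,\bar U]=0$. So the real and imaginary parts of $U$ commute, and $U$ is diagonal in a real orthonormal basis. In particular, $U$ and $\bar U$ have the same eigenspaces. The same holds for $V$. It therefore suffices to prove $[U,V]=0$.

*Step 2: collinear spectra.* Suppose that the eigenvalues of $U$ lie on a line in $\mathbb C$, and likewise those of $V$. This is automatic if $d=2$ or if the matrices are purely imaginary. Up to scalar matrices, $U=\zeta P$ and $V=\zeta'Q$, with $P,Q$ real symmetric and $|\zeta|=|\zeta'|=1$. Suitable $a,b$ then produce the generator $\lambda P\cos pt+\mu Q\cos(qt+\varphi)$ for any real $\lambda,\mu,\varphi$. Choose $\varphi$ so that $\cos(qt+\varphi)\ne0$ at the zeros of $\cos pt$. Lemma 3 gives $[P,Q]=0$.

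*Step 3: the remaining case.* Now $d=3$. After exchanging $U$ and $V$ if necessary, $U=\operatorname{diag}(u_1,u_2,u_3)$ with $u_1,u_2,u_3$ not collinear, hence distinct. We must show that $V_{12}=V_{13}=V_{23}=0$.

If exactly one of these entries is nonzero, the system has a $2\times2$ block on which $U$ and $V$ do not commute. This contradicts the case $d=2$. So suppose that at least two are nonzero, and set

$$D(t)=\operatorname{Re}(Ue^{ipt}),\qquad E(t)=\operatorname{Re}(Ve^{i(qt+\varphi)}).$$

The set $S$ of times in a period at which two diagonal entries of $D$ coincide is finite. All three never coincide, because the $u_j$ are not collinear. Choose $\varphi$ so that $E_{jl}\ne0$ on $S$ whenever $V_{jl}\ne0$.

We claim that, for small $\mu>0$, the matrix $D+\mu E$ has simple spectrum at all times. If not, there are convergent sequences $\mu_\nu\downarrow0$, $t_\nu\to t_*$ and $\sigma_\nu\to\sigma_*$ such that

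$$W^{(\nu)}=D(t_\nu)+\mu_\nu E(t_\nu)-\sigma_\nu I$$

has rank at most one. The limit $D(t_*)-\sigma_*I$ then has exactly one nonzero entry, say the third diagonal one, and $t_*\in S$. The vanishing minor $W_{12}W_{33}-W_{13}W_{32}$ gives

$$E_{12}(t_\nu)\,W^{(\nu)}_{33}=\mu_\nu E_{13}(t_\nu)E_{23}(t_\nu).$$

In the limit, $E_{12}(t_*)=0$, so $V_{12}=0$. The left side then vanishes for every $\nu$. Dividing by $\mu_\nu$ and passing to the limit gives $E_{13}(t_*)E_{23}(t_*)=0$. Hence $V_{13}=0$ or $V_{23}=0$, contrary to assumption. This proves the claim.

Fix such a $\mu$. The largest eigenvalue of $D+\mu E$ strictly exceeds one third of the trace, and the trace has zero mean. So this eigenvalue has positive integral. Lemma 2 gives $\rho(\mathcal H[\varepsilon(D+\mu E)])>1$ for large $\varepsilon$, which contradicts the hypothesis. ∎

## IV. Generic Kernels: Proof of Theorem 1

If $A$ is coaxial, then $A_K$ is diagonal in the same basis and has the same mean. Thus $\mathcal H_K=\exp(2\pi\varepsilon\hat A_0)$, which proves (a).

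For (b), let $\mathcal D=\mathbb C\setminus\{in:n\in\mathbb Z,\ n\ne0\}$. For $z\in\mathcal D$ define

$$R_z(t)=\hat A_0+\sum_{n\ne0}\frac{z}{z+in}\hat A_ne^{int}.$$

By the Cauchy–Schwarz inequality, this series converges uniformly in $t$ and locally uniformly in $z$. So $R_z$ is holomorphic on $\mathcal D$, with values in the continuous periodic functions. It satisfies

$$R_{1/\tau}=A_\tau,\qquad R_0=\hat A_0,\qquad \lim_{z\to-in}\frac{z+in}{z}R_z=\hat A_ne^{int}\quad(n\ne0). \tag{10}$$

Fix $\varepsilon>0$ and $N\ge5$, and consider

$$h(w,z)=\operatorname{tr}\mathcal H\Big[\varepsilon\sum_{j=1}^Nw_jR_{z_j}\Big]-d,\qquad w_N=1-\sum_{j<N}w_j .$$

This function is holomorphic on the connected domain $\mathbb C^{N-1}\times\mathcal D^N$. The Prony kernels correspond to $w_j\geq0$ and $z_j>0$. If $h$ vanishes on a set of such parameters of positive measure, it vanishes identically. We show that $h\equiv0$ forces $A$ to be coaxial with zero mean.

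First set all $z_j=0$. This gives $\operatorname{tr}\exp(2\pi\varepsilon\hat A_0)=d$. Since $\hat A_0$ is real, symmetric and traceless, strict convexity of the exponential forces $\hat A_0=0$.

Next fix positive integers $p\ne q$ and complex numbers $c_1,\dots,c_4$. Put $(n_1,\dots,n_4)=(p,-p,q,-q)$. For $j\ge5$ set $z_j=0$, so that these terms vanish. For $j\le4$ set $w_j=c_j(z_j+in_j)/(\varepsilon z_j)$ and let $z_j\to-in_j$. By Eq. (10),

$$\operatorname{tr}\mathcal H\Big[\sum_{j=1}^4c_j\hat A_{n_j}e^{in_jt}\Big]=d\qquad\text{for all }c\in\mathbb C^4 .$$

In particular, the trace equals $d$ for every complex multiple of

$$\operatorname{Re}(a\hat A_pe^{ipt})+\operatorname{Re}(b\hat A_qe^{iqt}).$$

By Lemma 1 the holonomy of this generator is $I$. Proposition 4 applies, since the Fourier coefficients of a reciprocal $A$ are purely imaginary. It shows that $\hat A_{\pm p}$ and $\hat A_{\pm q}$ all commute. Since $p$ and $q$ were arbitrary, Fejér's theorem shows that $A$ is coaxial.

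This proves the statement for Prony kernels. In particular, some kernel $K^*$ has $\operatorname{tr}\mathcal H_{K^*}(\varepsilon)\ne d$. The set of all such kernels is open, because $\|A_K-A_{K'}\|_\infty\le\|K-K'\|_1\|A\|_\infty$.

For any kernel $K$, the trace along the segment $(1-\theta)K+\theta K^*$ is an entire function of $\theta$ that differs from $d$ at $\theta=1$. It therefore equals $d$ for only finitely many $\theta\in[0,1]$, which proves density. Activation follows from Lemma 1. ∎

## V. Exponential Kernel in the Plane: Proof of Theorem 2(a)

With $P,Q$ as in Eq. (6), identify the matrix $aP+bQ$ with the vector $(a,b)$. The operator norm becomes the Euclidean norm. Two such matrices commute exactly when their wedge product vanishes.

**Lemma 5.** *For almost every $\tau>0$, we have $A(t)\wedge\dot A(t)\ne0$ at every zero $t$ of $A_\tau$.*

*Proof.* Put $B_0=A$ and, for $k\ge1$,

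$$B_k(t,\tau)=\frac1{(k-1)!}\int_0^\infty s^{k-1}e^{-s}A(t-\tau s)\,ds .$$

These functions are $C^1$, and $B_1=A_\tau$. The $n$th Fourier multiplier of $B_k$ is $(1+in\tau)^{-k}$, so

$$\tau\,\partial_tB_k=B_{k-1}-B_k,\qquad \tau\,\partial_\tau B_k=k(B_{k+1}-B_k). \tag{11}$$

We will use the following fact.

(∗) There are no point $(t,\tau)$ and vector $e\ne0$ with $e\wedge B_k(t,\tau)=0$ for all $k\ge1$.

Indeed, the Laplace transform of $s\mapsto e\wedge A(t-\tau s)$ would vanish to infinite order at 1. Then $A$ would always be parallel to $e$, hence coaxial.

We now bound the set of $\tau$ for which some $t$ has $B_1(t,\tau)=0$ and $A(t)\wedge\dot A(t)=0$.

*Points with $A(t)=0$.* By (∗), there is $k\ge1$ with $B_0=\dots=B_k=0$ and $B_{k+1}\neq0$ at the point. By Eq. (11), one coordinate $\beta$ of $B_k$ satisfies

$$\beta=0,\qquad\partial_t\beta=0,\qquad\partial_\tau\beta\ne0 .$$

For each $k$ and each coordinate, the set $\{\beta=0,\ \partial_\tau\beta\ne0\}$ is a countable union of $C^1$ graphs $\tau=\psi(t)$. The points in question are critical points of $\psi$. The critical values of a $C^1$ function of one variable form a null set, so these points contribute a null set of $\tau$.

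*Points with $A(t)\ne0$.* Here $\partial_tB_1=A/\tau\ne0$. So these points lie on countably many $C^1$ graphs $t=\psi(\tau)$ along which $A\neq0$. Suppose that one graph contains uncountably many of them. Their $\tau$ values then contain a nonempty set $Z$ without isolated points.

Put $e=A/\|A\|$, and let $\beta_k(\tau)=e\wedge B_k$, evaluated along the graph. On $Z$ we have $\beta_0=\beta_1=0$. We also have $\dot e=0$ there, because $A\wedge\dot A=0$. Hence Eq. (11) gives

$$\tau\beta_k'=\psi'\,(\beta_{k-1}-\beta_k)+k\,(\beta_{k+1}-\beta_k)\qquad\text{on }Z .$$

A differentiable function that vanishes on $Z$ has vanishing derivative on $Z$. By induction, every $\beta_k$ vanishes on $Z$, which contradicts (∗). So these points contribute only countably many $\tau$. ∎

Fix $\tau$ as in Lemma 5 and put $M=A_\tau$. Since $\tau\dot M=A-M$, the function $M$ is $C^2$. At each of its zeros,

$$\dot M\wedge\ddot M=\tau^{-2}A\wedge\dot A\ne0 .$$

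The zeros are therefore simple, and there are finitely many, say $m$, per period. If $m=0$, Lemma 2 gives Eq. (2) with $C_\tau=1$.

Suppose $m\ge1$. Near a zero $t_0$, the function $M(t)/(t-t_0)$ is $C^1$, with value $\dot M(t_0)$ and derivative $\ddot M(t_0)/2$ at $t_0$. We may therefore write $M=r(\cos2\theta,\sin2\theta)$ with $r,\theta\in C^1(\mathbb R)$. Here $r$ changes sign at each zero, where $\dot r\ne0$ and $c:=\dot\theta\ne0$. In the frame rotated by $\theta$, Eq. (1) becomes

$$\dot x_1=\varepsilon rx_1+cx_2,\qquad \dot x_2=-cx_1-\varepsilon rx_2 .$$

This is a level crossing of Landau–Zener type [14] with real exponents. We estimate it directly.

Let $[a,b]$ contain exactly one zero $t_0$, lying in its interior. Exchanging the coordinates if necessary, we may assume that $r\ge\kappa(t_0-t)$ on $[a,t_0]$ for some $\kappa>0$. The rescaled solution $\xi=x\exp(-\varepsilon\int_a^tr)$ satisfies

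$$\dot\xi_1=c\,\xi_2,\qquad \xi_2(t)=e^{-2\varepsilon\int_a^tr}\xi_2(a)-\int_a^te^{-2\varepsilon\int_s^tr}c(s)\xi_1(s)\,ds ,$$

and $|\xi|$ is nonincreasing on $[a,t_0]$. Take $|\xi(a)|\le1$. Since $2\int_s^tr\ge\kappa(t-s)(t_0-s)$, Fubini's theorem gives

$$\int_a^{t_0}|\xi_2|\,dt\le\frac C\varepsilon+C\int_a^{t_0}\min\Big(t_0-s,\ \frac1{\varepsilon\kappa(t_0-s)}\Big)ds=O\Big(\frac{\log\varepsilon}{\varepsilon}\Big).$$

Hence $\xi_1(t)=\xi_1(a)+O(\varepsilon^{-1}\log\varepsilon)$. Laplace's method then gives

$$\xi_2(t_0)=-\eta\,\xi_1(a)+o(\varepsilon^{-1/2}),\qquad \eta=\frac{c(t_0)}2\sqrt{\frac{\pi}{\varepsilon|\dot r(t_0)|}} .$$

On $[t_0,b]$, rescale by $\exp(-\varepsilon\int_{t_0}^t|r|)$. Transposing the propagator, reversing the time order and exchanging the coordinates produces the system just treated. The rescaled propagator across $[a,b]$ is therefore

$$\begin{pmatrix}0&0\\-\eta&1\end{pmatrix}\begin{pmatrix}1&0\\-\eta&0\end{pmatrix}+o(\varepsilon^{-1/2})=\begin{pmatrix}0&0\\-2\eta&0\end{pmatrix}+o(\varepsilon^{-1/2}).$$

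In the original frame, the leading term is $\pm2\eta\,v(b)v(a)^T$, where $v$ is the unit expanding eigenvector of $M$.

Divide a period into $m$ such intervals, with zeros $t_1,\dots,t_m$, and multiply the propagators. Up to conjugation,

$$\mathcal H=\varepsilon^{-m/2}e^{\varepsilon L}\big(\pm C_\tau\,vv^T+o(1)\big),\qquad C_\tau=\prod_{j=1}^m|\dot\theta(t_j)|\sqrt{\frac{\pi}{|\dot r(t_j)|}}>0 .$$

Continuity of the spectral radius gives Eq. (2). ∎

## VI. Exceptional Memory Times: Proof of Theorem 2(b)

The function $f(\varepsilon,z)=\operatorname{tr}\mathcal H[\varepsilon R_z]-d$ is holomorphic on $\mathbb C\times\mathcal D$. It suffices to show that $f\not\equiv0$. In that case, for some $\varepsilon_0$, the function $f(\varepsilon_0,\cdot)$ has isolated zeros, and Lemma 1 applies at every other $z=1/\tau$. For $d=2$, Eq. (2) shows that $f\not\equiv0$.

Let $d=3$ and suppose that $f\equiv0$. Setting $z=0$ gives $\hat A_0=0$, as in Sec. IV. By Lemma 1 and analytic continuation, $\mathcal H[\varepsilon R_z]\equiv I$.

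Fix $\lambda\in\mathbb C$, put $\varepsilon=\lambda(z+i)/z$, and let $z\to-i$. Then $\varepsilon\to0$ and

$$\varepsilon R_z=\lambda\hat A_1e^{it}+\varepsilon\sum_{n\ne0,1}\frac{\hat A_ne^{int}}{1-n}+O(\varepsilon^2).$$

The first term has propagator $\exp(-i\lambda(e^{it}-1)\hat A_1)$ and trivial holonomy. So the first-order term in Eq. (8) must vanish. After conjugation by a constant matrix, this reads

$$\sum_{k\ge1}\frac{(i\lambda)^k}{(k+1)!}\,\operatorname{ad}_{\hat A_1}^k\hat A_{-k}=0\qquad\text{for all }\lambda,$$

where $\operatorname{ad}_UV=[U,V]$.

The term $k=1$ shows that $\hat A_1$ commutes with its complex conjugate. It is therefore diagonal in a real orthonormal basis. Then $\operatorname{ad}_{\hat A_1}$ is diagonalizable, and the other terms give $[\hat A_1,\hat A_{-k}]=0$ for all $k\ge1$. The eigenspaces of $\hat A_1$ have real bases, so the conjugate coefficients $\hat A_k$ preserve them too.

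Since $\hat A_1$ is nonzero and traceless, one of its eigenspaces is a line. Thus $A$ splits into a scalar block and a $2\times2$ block. The traceless part of the latter is not coaxial, yet it has trivial holonomy for all $\varepsilon$ and $\tau$. This contradicts part (a). ∎

## VII. Kernel Symmetry: Proof of Theorem 3

The kernel sends $\sin nt$ to $h_n(t)=\operatorname{Im}(\hat K_ne^{int})$. Its periodization is symmetric about $t_0$ exactly when $h_n(t_0)=0$ for all $n$. In that case $A_K$ is odd about $t_0$ for every reciprocal $A$, so $\mathcal H_K=I$.

Otherwise, compactness gives an $N$ such that $h(t)=(h_1(t),\dots,h_N(t))$ never vanishes. Consider the pairs $(u,v)\in\mathbb R^{2N}$ for which $u\cdot h(t)=v\cdot h(t)=0$ at some time $t$. They form the smooth image of a manifold of dimension $2N-1$, hence a null set.

For any other pair, the reciprocal planar flow $A=\sum_{n\le N}(u_nP+v_nQ)\sin nt$ has $A_K(t)\ne0$ at all times. Lemma 2 gives $\rho(\mathcal H_K(\varepsilon))>1$ for all large $\varepsilon$. For $d>2$, extend $A$ by zero. ∎

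## VIII. Controlled Expansions: Proof of Theorem 4

*(a)* Insert $\hat M_n=\frac\varepsilon2\hat K_n(P_n-iQ_n)$ into Eq. (9).

*(b)* Let $\kappa_2$ be the variance of $k$. Taylor's formula about the mean delay gives

$$A_K(t+\tau)=A+\tfrac12\kappa_2\tau^2\ddot A-\tfrac16\kappa_3\tau^3\dddot A+O(\tau^4).$$

The time shift conjugates the holonomy by a matrix $I+O(\tau)$. The first claim now follows from Eq. (8).

If $A$ is reciprocal, then $A+\frac12\kappa_2\tau^2\ddot A$ is odd. Its holonomy is therefore exactly $I$, and its propagator is $F+O(\tau^2)$. Applying Eq. (8) about this generator gives Eq. (4).

*(c)* Write $\hat K_n=|\hat K_n|e^{i\theta_n}$, and put

$$f=-|\hat K_1|\cos(t+\theta_1),\qquad g=|\hat K_2|\sin(2t+\theta_2).$$

Then $A_K=\dot fP+gQ$. The periodic substitution $\delta x=e^{\varepsilon fP}y$ conjugates the holonomy by $I+O(\varepsilon)$. It changes the generator to

$$\varepsilon gQ-\varepsilon^2fg\,[P,Q]+\tfrac12\varepsilon^3f^2g\,[P,[P,Q]]+O(\varepsilon^4).$$

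We have

$$\int g=\int fg=0,\qquad \int f^2g=\frac\pi2|\hat K_1|^2|\hat K_2|\sin(\theta_2-2\theta_1).$$

So the first Magnus term gives the cubic term of Eq. (5).

The only other possible contribution through order $\varepsilon^3$ is a multiple of $[Q,[P,Q]]\int fgG$, where $G$ is a primitive of $g$. This integral vanishes, because $f$ changes sign under $t\mapsto t+\pi$ while $g$ and $G$ do not. ∎

For the exponential kernel, $\hat K_n=(1+in\tau)^{-1}$, and $(1-i\tau)^2(1+2i\tau)=1+3\tau^2-2i\tau^3$. Therefore

$$\operatorname{Im}(\hat K_{-1}^2\hat K_2)=\frac{2\tau^3}{(1+\tau^2)^2(1+4\tau^2)} .$$

The matrices (6) satisfy $[P,[P,Q]]=4Q$, which gives Eq. (7). Its coefficient is largest where $4\tau^4-\tau^2-1=0$.
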